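\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ch}{ch}

\title{List colouring with a bounded palette, without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,\ell)$-choosable if it can be properly coloured from any lists of size $k$ taken from a palette of $\ell$ colours. Bonamy and Kang bounded the largest choice number $C(k,\ell)$ of such a graph from above and below. Their upper bound rests on the container theorem of Saxton and Thomason. We replace that argument by a self-contained one-page induction on the number of vertices, and we include a short proof of the lower bound. The induction gives a stronger result. It determines the largest average degree of a $(k,\ell)$-choosable graph up to a factor $O(\ell^2)$, and it shows that $C(k,2k-1)=4^{k+o(k)}$. The previous upper bound was $16^{k+o(k)}$.
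\end{abstract}

\section{Introduction}

Graphs are finite and simple. Throughout, $k\ge2$ and $\ell\ge 2k-1$ are integers. Given lists $L\colon V(G)\to\binom{[\ell]}{k}$, an \emph{$L$-colouring} of $G$ is a proper colouring $c$ with $c(v)\in L(v)$ for all $v$. The graph is \emph{$(k,\ell)$-choosable} if it has an $L$-colouring for every such $L$. The \emph{choice number} $\ch(G)$ is the least $t$ such that $G$ can be properly coloured from any lists of size $t$, with no restriction on the palette. Let $C(k,\ell)$ be the largest choice number of a $(k,\ell)$-choosable graph.

\subsection*{Known results}

Kr\'al' and Sgall~\cite{KS} proved that $C(k,\ell)$ is finite and asked whether $C(k,2k-1)$ grows exponentially. Their bound, as refined by Kang~\cite{Kang}, is $C(k,\ell)=O(16^k\ln k)$. If $\ell\sim bk$ for a fixed $b>2$, the same method gives $C(k,\ell)\le(4g(b)+o(1))^k$, where
\[
g(b)=b^b(b-2)^{b-2}(b-1)^{2-2b}.
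\]
These proofs adapt the two-stage random argument of Alon~\cite{Alon}. The main results of Bonamy and Kang are the following bounds.

\begin{theorem}[{\cite[Theorems 3, 4 and 8]{BK}}]\label{thm:BK}
In the asymptotic statements, let $k\to\infty$ with $\ell\sim bk$ for a fixed $b>2$.
\begin{enumerate}
\item[(a)] The average degree and the choice number of a $(k,\ell)$-choosable graph are at most $\bigl(\frac{2b}{b-2}+o(1)\bigr)^k$.
\item[(b)] For all $k$ and $\ell$ there is an integer $R\ge\exp((k-1)^2/\ell)$ such that $K_{R-1,(R-1)^{R-1}}$ is $(k,\ell)$-choosable and has choice number $R$.\footnote{In~\cite{BK} this graph is said to be ``not $R$-choosable''. This should read ``not $(R-1)$-choosable'', since the graph is $(R-1)$-degenerate. The conclusion $C(k,\ell)\ge R$ is unaffected.} One can take $R=\binom{2k-1}{k}$ when $\ell=2k-1$, and $R\ge(g(b)+o(1))^k$ when $\ell\sim bk$.
\end{enumerate}
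\end{theorem}

Part (b) is elementary. The difficulty lies in part (a), which improves on Alon's method for $b\ge2.75$. Its proof in~\cite{BK} invokes a container theorem of Saxton and Thomason~\cite[Theorem~3.7]{ST} and then adapts Section~8 of their paper. That argument takes a union bound over $\ell$-tuples of containers, restricted to suitable initial segments of the vertex set in order to handle irregular graphs.

Shorter proofs of container theorems have since been found~\cite{STonline,CS}, but a container theorem is only the first step of this argument. Recent extensions of the Saxton--Thomason list colouring bound also use containers~\cite{FX,Yang}. We know of no earlier proof of (a) that avoids them.

\subsection*{What is new}

Put
\[
N=N(k,\ell)=\binom{\ell}{k}\Big/\binom{\lceil \ell/2\rceil}{k}.
\]

\begin{theorem}\label{thm:main}
Every $(k,\ell)$-choosable graph has average degree less than $32\ell^2N$. Consequently $C(k,\ell)\le\lceil 32\ell^2N\rceil$.
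\end{theorem}

This implies Theorem~\ref{thm:BK}(a), with a smaller base. Indeed, for $\ell>2k$,
\begin{equation}\label{eq:N}
N=\prod_{j=0}^{k-1}\frac{\ell-j}{\lceil \ell/2\rceil-j}
\le\Bigl(\frac{\ell-k}{\ell/2-k}\Bigr)^k,
\end{equation}
so $32\ell^2N\le\bigl(\frac{2b-2}{b-2}+o(1)\bigr)^k$ when $\ell\sim bk$. Theorem~\ref{thm:main} also applies at $\ell=2k-1$, where the container argument of~\cite{BK} gives no bound. There it matches the lower bound up to a factor $O(k^2)$; see Section~\ref{sec:cons}.

The proof, in Section~\ref{sec:upper}, uses no outside result. It tracks one quantity, a weighted count of extendable partial colourings. We show that fixing one suitable list at one suitable vertex reduces this count by a definite proportion. We then delete that vertex and apply induction. There are no containers or fingerprints, no union bound over colourings and no concentration inequalities.

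Section~\ref{sec:lower} proves Theorem~\ref{thm:BK}(b). For that part we keep the construction of Bonamy and Kang and only replace their random choice by a greedy one.

Some ingredients of Section~\ref{sec:upper} have familiar sources. Splitting the palette into halves goes back to~\cite{ERT,Alon}. The weights are those of the hard-core model, which Campos and Samotij~\cite{CS} used to construct containers. Inducting over arbitrary families, one coordinate at a time, is in the spirit of the usual proof of the Sauer--Shelah lemma.

\section{The upper bound}\label{sec:upper}

Regard a colouring $c$ as the set of pairs $(v,c(v))$. Call a family $\cC$ of proper colourings $V(G)\to[\ell]$ \emph{rich} if it contains an $L$-colouring for every $L\colon V(G)\to\binom{[\ell]}{k}$. Let $\cD$ be the family of all subsets of members of $\cC$, that is, the partial colourings that extend to a member of $\cC$. For $q>0$ put
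\[
Z_{\cC}(q)=\sum_{\sigma\in\cD}q^{|\sigma|}.
\]
Each $\sigma\in\cD$ splits in $2^{|\sigma|}$ ways into an ordered pair of disjoint members of $\cD$, so
\begin{equation}\label{eq:double}
Z_{\cC}(2q)\le Z_{\cC}(q)^2.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\cC$ be a rich family for a graph $G$ with $e(G)$ edges and maximum degree $\Delta$. If $q>0$ and $q\Delta\le4\ell$, then
\[
\ln Z_{\cC}(q)\ge\frac{q\,e(G)}{16\ell N}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $G$ has no edges, the claim holds because $\emptyset\in\cD$. So let $\Delta\ge1$. By~\eqref{eq:double}, the claim for $2q$ implies the claim for $q$. After doubling $q$ as often as necessary, we may therefore assume that
\[
2\ell<q\Delta\le4\ell.
\]
Choose $\sigma\in\cD$ at random with probability $\mu(\sigma)=q^{|\sigma|}/Z_{\cC}(q)$. For each vertex $u$, let
\[
X_u=X_u(\sigma)=\bigl\{i\in[\ell]:\sigma\cup\{(u,i)\}\in\cD\bigr\}
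\]
be the set of colours still possible at $u$.

\medskip
\emph{Step 1: some vertex often has at most half of the colours left.}
Fix a vertex $v$ of degree $\Delta$ and a colour $i$. Consider the pairs $(u,\sigma)$ in which $u$ is a neighbour of $v$ and $i\in X_u(\sigma)\cap X_v(\sigma)$. Map each such pair to $\tau=\sigma\cup\{(u,i)\}\in\cD$. Since $i\in X_v(\sigma)$, no neighbour of $v$ has colour $i$ in $\sigma$. Hence $\mu(\tau)=q\mu(\sigma)$, and $u$ is the only neighbour of $v$ with colour $i$ in $\tau$. The map is therefore injective, which gives
\[
q\sum_{u\sim v}\Pr(i\in X_u\cap X_v)\le\sum_{\tau\in\cD}\mu(\tau)=1.
\]
Summing over $i$ and averaging over $u$, we find a neighbour $u$ of $v$ with
\[
\Pr(X_u\cap X_v\ne\emptyset)\le\frac{\ell}{q\Delta}<\frac12.
\]
When $X_u$ and $X_v$ are disjoint, one of them has size at most $\ell/2$. So there is a fixed vertex $w\in\{u,v\}$ with $\Pr(|X_w|\le\ell/2)\ge1/4$.

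\medskip
\emph{Step 2: fix a list at $w$ and delete $w$.}
A set of at most $\ell/2$ colours is disjoint from at least a $1/N$ fraction of the $k$-subsets of $[\ell]$. By averaging, some fixed $k$-set $F$ satisfies
\[
\Pr(X_w\cap F=\emptyset)\ge\frac1{4N}.
\]
Let $\cC'$ consist of the restrictions to $G-w$ of those $c\in\cC$ with $c(w)\in F$. This family is rich for $G-w$, because any lists on $G-w$ can be extended by setting $L(w)=F$. Every subset $\sigma$ of a member of $\cC'$ lies in $\cD$ and has $X_w(\sigma)\cap F\ne\emptyset$. Thus
\[
Z_{\cC'}(q)\le\Bigl(1-\frac1{4N}\Bigr)Z_{\cC}(q).
\]
The graph $G-w$ has maximum degree at most $\Delta$ and at least $e(G)-\Delta$ edges. By the induction hypothesis, and since $q\Delta\le4\ell$,
\[
\ln Z_{\cC}(q)\ge\ln Z_{\cC'}(q)+\frac1{4N}
\ge\frac{q\,(e(G)-\Delta)+4\ell}{16\ell N}
\ge\frac{q\,e(G)}{16\ell N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
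Let $G$ be a $(k,\ell)$-choosable graph on $n\ge1$ vertices. The family $\cC$ of all its proper colourings from $[\ell]$ is rich. In a partial colouring each vertex is uncoloured or has one of $\ell$ colours, so $Z_{\cC}(q)\le(1+\ell q)^n$. Lemma~\ref{lem:key} with $q=1/n$ gives
\[
\frac{q\,e(G)}{16\ell N}\le n\ln(1+\ell q)<n\ell q,
\]
that is, $2e(G)/n<32\ell^2N$.

Subgraphs of $G$ are also $(k,\ell)$-choosable, so every nonempty subgraph has a vertex of degree less than $32\ell^2N$. Greedy colouring now gives $\ch(G)\le\lceil32\ell^2N\rceil$.
\end{proof}

Together with~\eqref{eq:N}, this proves Theorem~\ref{thm:BK}(a).

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:BK}(b)]
Put
\[
r=\prod_{j=0}^{k-2}\Bigl(1-\frac{k}{\ell-j}\Bigr)^{-1}
=\binom{\ell}{k-1}\Big/\binom{\ell-k}{k-1},
\qquad R=\lceil r\rceil,\qquad m=R-1.
\]
Let $A$ and $B$ be the parts of $K_{m,m^m}$, with $|A|=m$, and assign any lists from $\binom{[\ell]}{k}$. Pick $k-1$ distinct colours greedily. After $j$ picks, the lists on $A$ that contain no picked colour lie among the other $\ell-j$ colours. Some unpicked colour therefore belongs to at least a $k/(\ell-j)$ fraction of these lists, and we pick it next. At the end, the number of lists on $A$ with no picked colour is at most $m/r<1$. Colour $A$ with picked colours and $B$ with unpicked colours; the latter is possible because every list has $k$ colours. So the graph is $(k,\ell)$-choosable.

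Its choice number is $m+1=R$, as is well known. Lists of size $m+1$ suffice if we colour $A$ first. Lists of size $m$ do not suffice: give $A$ pairwise disjoint lists, and give $B$ their $m^m$ transversals.

The product formula gives $r\ge\exp(k(k-1)/\ell)$. The binomial formula gives $r=\binom{2k-1}{k}$ when $\ell=2k-1$. Finally, for fixed $x>1$ and integers $s\sim xk$ and $t\sim k$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\binom{s}{t}=(h(x)+o(1))^k,\qquad\text{where } h(x)=\frac{x^x}{(x-1)^{x-1}}.
\end{equation}
Since $h(b)/h(b-1)=g(b)$, we have $r=(g(b)+o(1))^k$ when $\ell\sim bk$.
\end{proof}

\section{Further consequences}\label{sec:cons}

Since $N(k,2k-1)=\binom{2k-1}{k}$, the two bounds determine the growth rate that Kr\'al' and Sgall asked about.

\begin{corollary}
For all $k\ge2$,
\[
\binom{2k-1}{k}\le C(k,2k-1)\le32(2k-1)^2\binom{2k-1}{k}.
\]
In particular, $C(k,2k-1)=4^{k+o(k)}$.
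\end{corollary}

For larger palettes, we evaluate $N$ using~\eqref{eq:stirling} and the identity $h(b)/h(b/2)=2\sqrt{g(b)}$.

\begin{corollary}
If $\ell\sim bk$ for a fixed $b>2$, then $C(k,\ell)\le\bigl(2\sqrt{g(b)}+o(1)\bigr)^k$.
\end{corollary}

This base is the square root of the one obtained from~\cite{KS,Kang}, and by~\eqref{eq:N} it is smaller than $2b/(b-2)$ for every $b>2$. At $b=3$, for example, the earlier bases are $6.75$ and $6$, and the new one is less than $2.6$.

We do not determine the growth rate of $C(k,\ell)$ for $b>2$. As a bound on the average degree, however, Theorem~\ref{thm:main} is always sharp up to a factor $O(\ell^2)$. Indeed, $K_{m,m}$ is $(k,\ell)$-choosable whenever $2m<N$, by the following standard argument (cf.~\cite{ERT}). Split the palette uniformly at random into sets of sizes $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$, one for each side of the graph. A given list misses the set for its side with probability at most $1/N$. Since $2m<N$, some split serves all the vertices.

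Finally, we recover the graph case of the theorem of Saxton and Thomason~\cite[Theorem~2.1]{ST}, with an explicit error term.

\begin{corollary}
Every graph $G$ of average degree $d\ge2$ satisfies
\[
\ch(G)\ge\log_2d-4\log_2\log_2d-9.
\]
\end{corollary}

\begin{proof}
Let $k=\ch(G)\ge2$. We may assume that $k\le\log_2d$. With $\ell=2k^2$, inequality~\eqref{eq:N} gives $N\le2^k\bigl(1+\frac1{2k-2}\bigr)^k<4\cdot2^k$. By Theorem~\ref{thm:main}, $d<2^9k^42^k\le2^9(\log_2d)^42^k$. Now take logarithms.
\end{proof}

\end{document}
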